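\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\ca{\mathcal}
\newcommand\lie{\mathfrak}
\newcommand\eps{\varepsilon}
\newcommand\emb{\preccurlyeq}
\newcommand\II{\mathrm{II}}
\newcommand\tr{\operatorname{tr}}
\newcommand\area{\operatorname{area}}
\renewcommand\Im{\operatorname{Im}}

\title{Symplectic Packings and Real Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

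\begin{abstract}
A real flag manifold is a Lagrangian submanifold of a coadjoint orbit. We consider the mixed packing problem for this pair, which asks for disjoint symplectic balls, each of which either meets the Lagrangian in its real part or misses it. We show that the relative Gromov width of every real flag manifold equals the Gromov width of the orbit, and that the real projective spaces are the only ones which are Lagrangian barriers. Under an explicit numerical condition we determine all mixed packing numbers. Apart from the projective spaces, all but finitely many real Grassmannians satisfy the condition. We also show that a packing inequality for quadrics is sharp, which answers a question of Biran and Cornea.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we find out how large a symplectic ball centred on a real flag manifold can be and, in many cases, how much volume a given number of such balls can fill. Here is a sample. Let $L$ be the Grassmannian of $p$-planes in $\R^{p+q}$, viewed as a Lagrangian in the complex Grassmannian $M$, and suppose that $(p-1)(q-1)\ge9$. Consider $N$ disjoint equal balls in $M$, a prescribed number of which meet $L$ in their real parts, while the others avoid $L$. Then the fraction of the volume that they can fill is exactly $\min(1,N/d)$, where $d$ is the number of standard Young tableaux of shape $p\times q$.

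Packings of this kind were introduced by Barraud and Cornea \cite{BaC} and by Biran and Cornea \cite{BC1,BC2}, who obtained obstructions from holomorphic discs. In \cite[\S6.9]{BC1} they asked whether their inequalities are sharp, and called for a systematic method of constructing packings. Buhovsky \cite{Bu} then computed the relative width of the Clifford torus. Rieser \cite{Ri} developed real blow-ups, found the relative packing numbers of $\R\P^2$ in $\C\P^2$, and proved packing stability for a class of real four-manifolds.

More is known if the Lagrangian is ignored. The Gromov width of coadjoint orbits was determined by Karshon and Tolman \cite{KT} and Lu \cite{Lu} for Grassmannians, and by Caviedes Castro \cite{CC} and Fang, Littelmann and Pabiniak \cite{FLP} in general. Buse and Hind \cite{BH2}, extending a theorem of Biran \cite{Bi2}, showed that every closed rational symplectic manifold is filled by any sufficiently large number of equal balls. Packings of a ball of dimension at least six are classified in the recent preprint \cite{OA}. None of these results controls the position of the balls with respect to a Lagrangian, and the position does matter. Biran \cite{Bi3} discovered that removing $\R\P^n$ from $\C\P^n$ halves the Gromov width. We shall see that no other real flag manifold lowers the width at all.

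The proof has two parts. For a limited number of balls we use K\"ahler classes on blow-ups, following McDuff and Polterovich \cite{MP}. The centres can be placed in real position because the real locus is Zariski dense, a device used by O'Shea and Sjamaar \cite[\S5]{OS} for moment polytopes. For more balls we fill the orbit with a bundle of ellipsoids over a real curve. This is a real version of the constructions of Biran \cite{Bi3} and Opshtein \cite{Op1,Op2}. We then shrink the axes of the ellipsoids one at a time, as in Buse and Hind \cite{BH1,BH2}. Each step is four-dimensional. It is unobstructed provided that we sacrifice one handle of the curve, for the same reason that irrational ruled surfaces have so few packing obstructions \cite{Bi1}. The handles must avoid the Lagrangian, so we need a curve with few real components, and we find one by choosing it at random.

Section \ref{s:elem} contains the definitions and Section \ref{s:main} the statement of the main result. K\"ahler packings are the subject of Section \ref{s:kahler}. The curve is found in Section \ref{s:curves}, the bundles over it are studied in Section \ref{s:normal}, and the four-dimensional step is carried out in Section \ref{s:four}. We assemble the proof in Section \ref{s:proof} and treat Grassmannians, full flags and quadrics in Section \ref{s:appl}. Appendix \ref{s:area} records a version of Moser's theorem for surfaces.

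\section{Elementary properties and examples}\label{s:elem}

\begin{definition}
A \emph{pair} $(X,\Lambda)$ is a symplectic manifold $X$ together with a possibly empty Lagrangian submanifold $\Lambda$. An \emph{embedding of pairs} $(X,\Lambda)\to(X',\Lambda')$ is a symplectic embedding $\phi$ such that $\phi^{-1}(\Lambda')=\Lambda$. We write $X\emb X'$ if every compact subset of $X$ has a neighbourhood which admits an embedding of pairs into $X'$.
\end{definition}

The relation $\emb$ is transitive. Let $B(c)=\{z\in\C^n\mid\pi|z|^2<c\}$ be the ball of \emph{capacity} $c$. For $n=1$ we write $D(c)$. A \emph{relative ball} is a pair $(B(c),B(c)\cap\R^n)$ and an \emph{absolute ball} is a pair $(B(c),\emptyset)$.

\begin{definition}
Let $(M,L)$ be a compact pair of dimension $2n$. A collection of relative and absolute balls \emph{packs} $(M,L)$ if its disjoint union is $\emb M$. The \emph{mixed packing number} $p_{k,l}$ is the supremum of $(k+l)c^n/\int_M\omega^n$ over all $c$ such that $k$ relative and $l$ absolute balls of capacity $c$ pack $(M,L)$.
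\end{definition}

The largest capacity of a single relative ball that packs is the \emph{relative width} of $L$. The Lagrangian is a \emph{barrier} if $M\setminus L$ has smaller Gromov width than $M$.

\begin{example}[real flag manifolds]\label{ex:flag}
Let $U$ be a compact simply connected Lie group with an involution $\sigma$. Let $\lie a$ be a maximal abelian subspace of the $-1$-eigenspace of $\sigma$ in $\lie u$, and let $T$ be a maximal torus containing $A=\exp\lie a$. Take a nonzero $\lambda\in\lie a^*$ and choose the positive roots so that $\lambda$ is dominant. The coadjoint orbit $M=U\lambda$ is a K\"ahler manifold, of complex dimension $n$ say. We normalize its form $\omega$ so that the $T$-invariant sphere through $\lambda$ attached to a root $\alpha$ has area $|\langle\lambda,\alpha^\vee\rangle|$.

The map $\tau=-\sigma$ is an antiholomorphic and antisymplectic involution of $M$. Its fixed-point set is the \emph{real flag manifold} $L=U^\sigma\lambda$. If $\lambda$ is integral, $\tau$ lifts to a conjugate linear involution of the prequantum line bundle which preserves the norm and the connection. See \cite[Example 2.9 and proof of Theorem 4.8]{OS} for these facts.
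\end{example}

From now on $(M,L)$ is as in this example. We let $m$ be the largest multiplicity of a restricted root, so that $m=1$ if $A=T$. We put
\[
w=\min\{\langle\lambda,\alpha^\vee\rangle\mid\text{$\alpha$ a root},\ \langle\lambda,\alpha^\vee\rangle>0\}.
\]

\begin{theorem}[Caviedes Castro \cite{CC}]\label{t:upper}
If $B(c)$ embeds symplectically in $M$, then $c\le w$.
\end{theorem}

The proof in \cite{CC} exhibits, for simple $U$, a nonzero Gromov--Witten invariant which counts spheres of area $w$ through a point. This invariant persists in the product with another orbit, so the bound holds for all $U$.

\section{The main result}\label{s:main}

Write $\lambda=\sum\lambda_i\varpi_i$ in terms of the fundamental weights and put $\lambda_0=\sum\lfloor\lambda_i/w\rfloor\varpi_i$. Every nonzero $\lambda_i$ is at least $w$, so $\lambda_0$ defines a very ample class $H$ on $M$. Let $d=H^n$ be its degree and let $g$ be the genus of a smooth curve cut out on $M$ by $n-1$ hyperplanes. We shall use the number
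\begin{equation}\label{e:s}
s=n+1-\frac{c_1(M)\cdot H^{n-1}}d=2+\frac{2g-2}d,
\end{equation}
where the second equality is the adjunction formula. If $\lambda/w$ is integral, as is automatic when $b_2(M)=1$, then $[\omega]=wH$. In that case $M$ has the volume of exactly $d$ balls of capacity $w$.

\begin{theorem}\label{t:main}
Consider $k$ relative and $l$ absolute balls.
\begin{enumerate}
\item\label{i:one}
Assume that $k+2\lceil l/2\rceil\le d$. Then the balls pack $(M,L)$ if and only if each has capacity at most $w$.
\item\label{i:two}
If $\lambda/w$ is integral and $g>0$, the same is true whenever $k+l\le d$.
\item\label{i:three}
If $\lambda/w$ is integral and
\begin{equation}\label{e:cond}
d\Bigl(s-3-\sqrt{1+(m+2)s}\Bigr)\ge2(n-1),
\end{equation}
then $p_{k,l}=\min\bigl(1,(k+l)/d\bigr)$ for all $k$ and $l$.
\end{enumerate}
\end{theorem}

By the classification of varieties of sectional genus zero, the condition $g>0$ can fail only if $M$ is a projective space, a quadric or $\C\P^1\times\C\P^{n-1}$. It cannot be omitted, as the first two of these cases show. Condition \eqref{e:cond} is made explicit for several families in Section \ref{s:appl}. Part \eqref{i:one} requires no integrality, and so the next result covers all real flag manifolds.

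\begin{corollary}\label{c:width}
The relative width of $L$ is $w$. The Gromov width of $M\setminus L$ is also $w$, unless $(M,L)=(\C\P^n,\R\P^n)$, in which case it is $w/2$.
\end{corollary}

\begin{proof}
Apply \eqref{i:one} with $(k,l)=(1,0)$ and $(0,1)$. The second choice is allowed unless $d=1$, that is, unless $M$ is a projective space. The width of $\C\P^n\setminus\R\P^n$ was computed in \cite{Bi3}.
\end{proof}

\section{K\"ahler packings}\label{s:kahler}

Let $\ca A_N$ be the set of all $c\in\R_{>0}^N$ such that the class $[\omega]-\sum c_iE_i$ is ample on the blow-up of $M$ at some $N$ distinct points. Here the $E_i$ are the exceptional divisors. An ample real class is a positive combination of ample integral classes, and ampleness is Zariski open in families \cite[Theorem 1.2.17]{La}. For $c\in\ca A_N$ the class is therefore ample for a nonempty Zariski open set of configurations. It follows that $\ca A_N$ is convex. It is also invariant under permutations.

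\begin{proposition}\label{p:kahler}
If $(a_1,\dots,a_k,b_1,b_1,\dots,b_j,b_j)\in\ca A_{k+2j}$, then relative balls of capacities $a_1,\dots,a_k$ together with absolute balls of capacities $b_1,b_1,\dots,b_j,b_j$ pack $(M,L)$.
\end{proposition}

\begin{proof}
The configurations consisting of $k$ points of $L$ and $j$ pairs $(x,\tau x)$ form a nonempty totally real submanifold of half dimension in the configuration space. By the identity principle this submanifold is Zariski dense. We may therefore assume that the class is ample for such a configuration.

The rest is an equivariant form of the blow-down construction of \cite{MP}; cf.\ \cite{Ri}. We carry it out with potentials, in the manner of \cite{WN}. Put $dd^c=\frac i{2\pi}\partial\bar\partial$. A K\"ahler form in the ample class descends to the complement of the centres as $\omega+dd^c\phi$, where $\phi=c\log|z|^2+O(1)$ near a centre of weight $c$. Replacing $\phi$ by $\frac12(\phi+\phi\circ\tau)$, we may assume that $\phi$ is invariant. Choose disjoint coordinate balls about the centres in which $\tau$ is given by complex conjugation. On these balls write $\omega+dd^c\phi=dd^cu$ with $u$ invariant.

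Given $c'<c$, put $v=c'\log(|z|^2+\delta^2)-R$ with $0<\delta\le1$. For large $R$ we have $v<u-1$ near the boundary of the coordinate ball. We also have $v>u+1$ on a smaller ball $|z|<r_0$, where $r_0$ does not depend on $\delta$. Replace $u$ by a regularized maximum of $u$ and $v$, making the same choices at conjugate centres. The result is a smooth K\"ahler form $\omega'=\omega+dd^c\phi'$ on $M$ with $\phi'$ invariant.

On $|z|<r_0$ the form $\omega'$ is a multiple of a Fubini--Study form. A radial map identifies this region with the standard ball of capacity $c'r_0^2/(r_0^2+\delta^2)$, which can be made arbitrarily close to $c$. The balls so obtained are relative at real centres and absolute at the others. Finally, the Moser isotopy between $\omega$ and $\omega'$ defined by the primitive $d^c\phi'$ commutes with $\tau$, and so preserves $L$.
\end{proof}

\begin{lemma}\label{l:nef}
If $N\le d$ and $0<c<w$, then $(c,\dots,c)\in\ca A_N$.
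\end{lemma}

\begin{proof}
Blow up the $d$ points in which $n$ general hyperplanes meet $M$. These hyperplanes generate $H-\sum_{i\le d}E_i$, so $H\cdot C\ge\sum_i\operatorname{mult}_{x_i}C$ for every curve $C$ in $M$. Hence $H-\sum_{i\le N}E_i$ is nef on the blow-up at the first $N$ points. The class $[\omega]-wH$ is nef because $\lambda-w\lambda_0$ is dominant. Thus $[\omega]-c\sum_{i\le N}E_i$ is nef for $c=w$. It is ample for small $c>0$, and therefore for all $c<w$.
\end{proof}

\section{Real curve sections}\label{s:curves}

In Sections \ref{s:curves}--\ref{s:four} we assume that $w=1$, that $\lambda$ is integral, and that $n\ge2$. Then $M$ lies in $\P V$, where $V$ is a unitary $U$-module with a compatible real form $V_\R$, and $L=M\cap\P V_\R$. By a \emph{curve section} we mean a transverse intersection $C$ of $M$ with $n-1$ real hyperplanes. The components of $C\cap L$ are its \emph{ovals}.

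\begin{lemma}\label{l:few}
There is a curve section with at most $\frac d2\bigl(1+\sqrt{1+(m+2)s}\bigr)$ ovals.
\end{lemma}

\begin{proof}
Give $\P V$ the metric induced from the unit sphere, and let $\II$ be the second fundamental form of $M$. Since $\tau$ is an isometry, $\II$ restricts to the second fundamental form of $L$ in $\P V_\R$. Let $e_1,\dots,e_n$ be an orthonormal basis of $T_\lambda L$. Put $|\II|^2=\sum_{i,j}|\II(e_i,e_j)|^2$ and $\tr\II=\sum_i\II(e_i,e_i)$. By the Gauss equation the scalar curvature of $M$ is $4n(n+1)-4|\II|^2$. Being constant, it also equals $4n\,c_1(M)\cdot H^{n-1}/d$. Hence $|\II|^2=ns$.

The involution preserves each weight space of $A$ in $T_\lambda M$, so we can take the $e_i$ to be weight vectors. If $e_i$ and $e_j$ have different weights, then so do $\II(e_i,e_i)$ and $\II(e_j,e_j)$, which are therefore orthogonal. Each weight occurs at most $m$ times, so $|\tr\II|^2\le m|\II|^2$. The mean of $|\II(v,v)|^2$ over the unit vectors $v\in T_\lambda L$ is thus
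\begin{equation}\label{e:mean}
\frac{|\tr\II|^2+2|\II|^2}{n(n+2)}\le\frac{(m+2)s}n.
\end{equation}
By homogeneity the same bound holds at every point of $L$.

Now let the hyperplanes be defined by independent standard Gaussian vectors $f_1,\dots,f_{n-1}\in V_\R$. Almost surely they cut out a curve section $C$. Put $\Gamma=C\cap L$ and let $\kappa$ be the Euclidean curvature of a local lift of $\Gamma$ to the unit sphere. At a point $x$ of the lift let $G$ be the $(n-1)\times n$-matrix formed by the tangential components of the $f_i$. The unit tangent $v$ spans $\ker G$. The acceleration is the orthogonal sum $-x+\II(v,v)+y$, where $y$ is tangent to $L$ and
\[
y\perp v,\qquad Gy=-b,\qquad b_i=\langle f_i,\II(v,v)\rangle.
\]
Therefore $\kappa^2=1+|\II(v,v)|^2+b^t(GG^t)^{-1}b$.

The radial, tangential and normal components of the $f_i$ are independent. By the Kac--Rice formula \cite[Ch.~6]{AW}, the expectation of $\int_\Gamma\kappa$ is the expected length of $\Gamma$ times the mean of $\kappa$, where in this mean the Gaussian law of $G$ is weighted by $\det(GG^t)^{1/2}$. Under the weighted law $v$ is uniform and independent of $GG^t$, and $GG^t$ is a Wishart matrix of size $n-1$ with $n+1$ degrees of freedom. The inverse of such a matrix has mean $I$. The mean of $\kappa^2$ is thus $1+n$ times that of $|\II(v,v)|^2$ in the sense that
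\[
\mathbb E\,\kappa^2=1+n\,\mathbb E\,|\II(v,v)|^2\le1+(m+2)s,
\]
by \eqref{e:mean}. By Crofton's formula $\Gamma$ has length at most $\pi d$. So for some curve section
\[
\int_\Gamma\kappa\le\pi d\sqrt{1+(m+2)s}.
\]
By Fenchel's theorem an oval contributes at least $2\pi$ to this integral if it is contractible in $\P V_\R$, and at least $\pi$ otherwise. An oval of the second kind meets every real hyperplane, so there are at most $d$ of them. The lemma follows.
\end{proof}

\begin{lemma}\label{l:nondiv}
Assume that $g>0$ and that some curve section $C_0$ has $b$ ovals. Then there is a curve section $C$, with at least one and at most $b+1$ ovals, such that $C\setminus L$ is connected.
\end{lemma}

\begin{proof}
First we find a smooth real surface section $S\supset C_0$ which has real points. For $n=2$ take $S=M$. Otherwise the equations of $C_0$ define a dominant rational map from $M$ to $\C\P^{n-2}$. The closure of its general fibre is smooth by Bertini's theorem. As $L$ is Zariski dense, some such fibre passes through a point of $L$.

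We use the theory of Lefschetz pencils \cite[Ch.~2--3]{Vo}. The dual variety of $S$ is an irreducible hypersurface. Its real points are Zariski dense, because those of $S$ are. After a small perturbation of $C_0$ we can therefore include $C_0$ in a real Lefschetz pencil on $S$ which has a real singular member. The surface $S$ is simply connected, so the vanishing cycles generate $H_1(C_0)\ne0$. They are conjugate up to sign, so none of them separates.

Follow the real pencil from $C_0$ to the first singular member, and let $C_-$ and $C_+$ be the curves just before and after it. Near the node they are annuli, given in real coordinates by $x^2+y^2=\pm\eps$ or by $xy=\pm\eps$. Each curve has at most $b+1$ ovals. Removing the annulus from either curve leaves the same connected surface with involution $C^\circ$.

If $C^\circ\setminus L$ is connected, then so are both $C_\pm\setminus L$, and at least one of the two curves has an oval. Otherwise $C^\circ$ has real points and $C^\circ\setminus L$ has two components, which are interchanged by $\tau$. In the first local model $\tau$ interchanges the two boundary circles, so the annulus without real points joins the two components. In the second model the half-annulus $\Im x>0$ is the half $\Im y>0$ for one sign of $\eps$ and the half $\Im y<0$ for the other. For one of the two signs it joins the two components.
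\end{proof}

\section{Normal forms}\label{s:normal}

We now describe a model for an open subset of full volume in $M$.

\begin{definition}
A \emph{marked surface} consists of
\begin{itemize}
\item the completion $(W,\beta)$ of a compact connected Liouville surface with connected boundary;
\item a nonempty finite union $\Gamma\subset W$ of disjoint circles, such that $\beta|_\Gamma=0$ and $W\setminus\Gamma$ is connected;
\item a Euclidean real line bundle $\xi$ over $W$.
\end{itemize}
\end{definition}

The Liouville flow identifies the complement of the skeleton of $W$ with $(0,\infty)\times\R/\Z$, in such a way that $\beta=\rho\,d\theta$. Extend $\rho$ by zero to a continuous function on $W$ and put $W_t=\{\rho\le t\}$. Then $W_t$ has area $t$. The skeleton is $W_0$, and it contains the invariant set $\Gamma$.

By Lemma \ref{l:moser} a suitable form $\beta$ exists for any given topological data. By the same lemma we can attach a twice-holed torus to $\partial W_1$ and extend $\beta$ to a Liouville form. We extend $\xi$ trivially and complete. The resulting marked surface $W^+$ is said to arise from $W$ by \emph{adding a handle}.

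The flat bundle $\xi\otimes\C^j$ over $W$ carries the Liouville form $\eta=\beta+\frac12\sum(x_i\,dy_i-y_i\,dx_i)$. The \emph{cone} over $W$ with \emph{axes} $a=(a_1,\dots,a_j)$ is the open subset
\[
Z_W(u;a)=\Bigl\{\frac\rho u+\sum_{i=1}^j\frac{\pi|z_i|^2}{a_i}<1\Bigr\}.
\]
It is a pair, whose Lagrangian $\Lambda$ consists of the points over $\Gamma$ with all $z_i$ real. We call an embedding of pairs $\phi$ between open subsets of two cones \emph{exact} if $\phi^*\xi'\cong\xi$ and $\phi^*\eta'=\eta+df$ for a function $f$ which vanishes on $\Lambda$.

\begin{lemma}\label{l:cones}
\begin{enumerate}
\item\label{i:top}
If $(W,\Gamma,\xi)$ and $(W',\Gamma',\xi')$ are diffeomorphic as oriented surfaces with curves and line bundles, then $Z_W(u;a)\emb Z_{W'}(u;a)$.
\item\label{i:bundle}
The pair $Z_W(u;a,b)$ is isomorphic to the bundle of discs $D(b)$ in $\xi\otimes\C$ over $Z_W(u;a)$, with the form
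\begin{equation}\label{e:disc}
d\bigl((1-r/b)\eta+r\,d\vartheta\bigr).
\end{equation}
Here $r=\pi|\zeta|^2$ and $2\pi\vartheta=\arg\zeta$ are coordinates on the fibre, and the Lagrangian consists of the real diameters over $\Lambda$.
\item\label{i:susp}
If $Z_W(u;a)\emb Z_{W'}(u';a')$ by exact embeddings, then the same holds for $Z_W(u;a,b)$ and $Z_{W'}(u';a',b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\eps>0$, Lemma \ref{l:moser} gives an area-preserving diffeomorphism $W\to W'$ which matches the markings and preserves $\rho$ outside $W_\eps$. It changes $\rho$ by at most $\eps$, and its lift to the flat bundles proves \eqref{i:top}.

Let $\delta_t$ be the Liouville flow, parametrized so that $\delta_t^*\eta=t\eta$. The isomorphism in \eqref{i:bundle} is $(y,\zeta)\mapsto(\delta_{1-r/b}\,y,\zeta)$.

If $\phi$ is exact, then $(y,\zeta)\mapsto(\phi(y),e^{2\pi if(y)/b}\zeta)$ changes the primitive in \eqref{e:disc} by $df$. It is an embedding of pairs because $f=0$ on $\Lambda$. This proves \eqref{i:susp}.
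\end{proof}

Part \eqref{i:susp} is a relative version of \cite[Proposition 2.1]{BH1}. The next lemma is an equivariant version of Biran's decomposition \cite{Bi3}, and we prove it by Opshtein's method \cite{Op2}.

Let $\ca H$ be the hyperplane bundle, with connection $\nabla$ of curvature $-2\pi i\omega$. Let $\Theta$ be the connection form on the complement of its zero section, so that $\Theta=d\vartheta-\eta$ in a unitary frame in which $\nabla=d-2\pi i\eta$.

\begin{lemma}\label{l:biran}
Let $X\subset\P V$ be a smooth real subvariety and let $\Sigma$ be a transverse real hyperplane section of $X$. Equip the disc bundle $\{r<1\}$ in $\ca H|_\Sigma$ with the form $d((r-1)\Theta)$. Then the inclusion of $\Sigma$ extends to a $\tau$-equivariant symplectic embedding of this disc bundle into $X$.
\end{lemma}

\begin{proof}
Let $f$ be a real section defining $\Sigma$. After rescaling by a positive function, $\nabla f$ is a unitary isomorphism from the normal bundle of $\Sigma$ to $\ca H|_\Sigma$. The symplectic neighbourhood theorem holds equivariantly for antisymplectic involutions (cf.\ \cite{Me}), so it gives an embedding $\psi$ of a thin tube with this derivative.

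On the tube compare $\psi^*\ca H$ with the pullback of $\ca H|_\Sigma$, the latter with connection $\nabla-2\pi ir\Theta$. The two connections have the same curvature and agree along $\Sigma$, so radial parallel transport identifies them. The section $f$ then has the form $h\zeta+O(|\zeta|^2)$, where $h>0$ and $\zeta$ is the tautological section. With an invariant cutoff function we can change $f$ into a smooth real section $f'$ which equals $\zeta$ near $\Sigma$ and has no further zeros.

The form $-\Im(\nabla f'/f')/2\pi$ is an anti-invariant primitive of $\omega$ on $X\setminus\Sigma$, and it equals $(r-1)\Theta$ near $\Sigma$. Its Liouville field is $\tau$-invariant and equals $(r-1)\partial_r$ near $\Sigma$. Hence backward trajectories exist for all time, and once they leave a thin tube they never return to it. In the model, the backward flow of $(r-1)\partial_r$ sweeps out all of $\{0<r<1\}$. We extend $\psi$ by intertwining the two backward flows. The extension is injective, symplectic and equivariant.
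\end{proof}

\begin{proposition}\label{p:cone}
Let $C$ be a curve section with $b\ge1$ ovals such that $C\setminus L$ is connected. Then there is a marked surface $W$ such that $Z_W(d;1,\dots,1)$, with $n-1$ axes, embeds as a pair in $(M,L)$. Up to diffeomorphism, $W$ arises from another marked surface by adding $g-b$ handles.
\end{proposition}

\begin{proof}
Put $\Gamma=C\cap L$ and pick $o\in C\setminus\Gamma$. The surface $C\setminus(\Gamma\cup\{o\})$ has genus $g-b$, so it contains $g-b$ disjoint one-holed tori. Their standard cycles and the ovals are independent in $H_1(C;\Z/2)$. Hence there is a real line bundle $\xi$ on $C$ which is trivial on these tori and agrees with $\ca H^\tau$ along $\Gamma$.

The bundle $\ca H\otimes\xi$ has a parallel real unit section along $\Gamma$. On a punctured Darboux disc about $o$, with area coordinate $r$ and angle $\vartheta$, it has a unit section in which $\nabla=d-2\pi i\beta$ with $\beta=(r-d)\,d\vartheta$. Since $C\setminus\Gamma$ is connected, the obstruction to extending these sections over $C\setminus\{o\}$ is a single integer. It vanishes by Stokes' theorem, because $C$ has area $d$. The extension defines a primitive $\beta$ of $\omega$ which vanishes on $\Gamma$ and whose Liouville field points towards $o$. Thus $C\setminus\{o\}$ is the subset $\{\rho<d\}$ of a marked surface $W$, which is the cone with no axes.

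By Bertini's theorem there are smooth real linear sections $C=X_1\subset X_2\subset\dots\subset X_n=M$. Suppose that the cone with $j-1$ axes equal to $1$ has been embedded in $X_j$, extending the inclusion of $C\setminus\{o\}$. The cone and its Lagrangian retract onto $C\setminus\{o\}$ and $\Gamma$. Therefore the pullback of $\ca H$ is $\xi\otimes\C$ with connection $d-2\pi i\eta$, and $\ca H^\tau$ corresponds to $\xi$ over $\Lambda$. The disc bundle of Lemma \ref{l:biran} thus pulls back to the bundle \eqref{e:disc} with fibres of area $1$. This embeds the cone with $j$ axes in $X_{j+1}$. It is an embedding of pairs because an equivariant injection maps only fixed points to fixed points.
\end{proof}

It remains to cut a cone into balls. This is a variant of the constructions of Traynor \cite{Tr} and Schlenk \cite{Sc}.

\begin{lemma}\label{l:cut}
If $N=k+l$, then $k$ relative and $l$ absolute balls of capacity $c$ pack $Z_W(Nc;c,\dots,c)$.
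\end{lemma}

\begin{proof}
Fix a large integer $q$ and take $N$ closed discs of area $c$. Let $R_j$, for $1\le j\le q$, be the union of their rings $(j-1)c/q\le\pi|\zeta|^2\le jc/q$. Put $W(j)=W_{jNc/(q-1)}$. Call $W(1)$ and the sets $W(j)\setminus W(j-1)$ the \emph{layers}. Each layer has greater area than $R_j$.

Embed the discs smoothly and with the right orientation in the interior of $W(1)$, so that $k$ of them meet $\Gamma$ exactly in their real diameters and the others miss $\Gamma$. In the interior of each $R_j$, away from the real diameters, choose finitely many disjoint closed discs containing almost all of its area. For $j=2,\dots,q$ in turn, move the chosen discs of $R_j,\dots,R_q$ into the $j$th layer. This can be done by a diffeomorphism supported in the connected surface obtained from the interior of $W(j)$ by deleting $\Gamma$ and the image of $R_1\cup\dots\cup R_{j-1}$. In the end $R_j$ lies in $W(j)$, and almost all of its area lies in the $j$th layer.

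The area form of the discs therefore extends to an area form on $W$ which is standard near and outside $\partial W(q)$ and gives every layer its standard area. Apply Lemma \ref{l:moser} to $\Gamma$ and the circles $\partial W(j)$. We get an area-preserving embedding $\psi$ of the discs, in the same position relative to $\Gamma$, such that $\psi(R_j)\subset W(j)$. Hence
\[
\rho(\psi(\zeta))/N\le\pi|\zeta|^2+2c/(q-1).
\]
Since $\xi$ is trivial over each disc, $(\zeta,z)\mapsto(\psi(\zeta),z)$ embeds balls of the required types and of capacity $c-2c/(q-1)$.
\end{proof}

\section{The four-dimensional case}\label{s:four}

In this section we trade a handle for an arbitrary reduction of one axis. The argument follows McDuff's method for embedding ellipsoids \cite{Mc2}, with an extra fibre in the divisor which keeps the embedding away from the Lagrangian. We need the following result on singular inflation.

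\begin{theorem}[McDuff and Opshtein {\cite[Lemma 1.2.11 and \S2.1]{MO}}]\label{t:MO}
Let $(Y,\omega)$ be a blow-up of a ruled symplectic four-manifold. Let $S$ be a union of closed embedded symplectic surfaces which meet transversely and $\omega$-orthogonally. Suppose that $e\in H^2(Y;\Q)$ satisfies $e^2>0$ and $e\cdot[\omega]>0$, and is positive on every component of $S$ and on every exceptional class. Then there is a path of symplectic forms in the classes $[\omega]+\kappa e$, $\kappa\ge0$, which starts at $\omega$ and is nondegenerate on the components of $S$.
\end{theorem}

\begin{proposition}\label{p:handle}
If $0<c\le1$, then $Z_W(u/c;c)\emb Z_{W^+}(u;1)$ by exact embeddings.
\end{proposition}

\begin{proof}
We work first in $\C^2$, with coordinates $(z,\zeta)$ and moment map $(x,y)=(\pi|z|^2,\pi|\zeta|^2)$. For a subset $Q$ of the quadrant, $X_Q$ denotes its preimage.

Fix $\delta>0$. Choose a compact region $Q$ with rational vertices such that
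\[
\{x/c+cy/u\le1-\delta\}\subset Q\subset\{x/c+cy/u<1\}
\]
and such that the closure of its complement in the quadrant is a convex Delzant region. It suffices to take a rational triangle and resolve two corners. Then $\area Q<u/2$ and $x<1$ on $Q$. We can therefore choose a rational Delzant polygon $P\subset\{x+y/u<1\}$, with edges along both axes and a vertical edge rising from a point $(a,0)$, such that
\begin{equation}\label{e:PQ}
\area P>\area Q\qquad\text{and}\qquad x<a\ \text{on $Q$}.
\end{equation}

For small $\eps$ the part $\{y\le\eps\}$ of the toric surface of $P$ is the product of a sphere of area $a$ with a closed disc. Replace a small disc in $D(\eps)\setminus\{0\}$ by a one-holed torus of the same area. This turns $\C$ into a surface $\C^\sharp$, and the toric surface into a symplectic manifold $Y$. By \cite{Mc1}, $Y$ is a blow-up of a ruled surface over a torus. Let $F$ be the class of the fibre. Let $S_{\mathrm{out}}\subset Y$ be the union of the surfaces over those edges of $P$ which are not on the axes. It consists of a torus, which is a section, and a possibly reducible fibre. Its complement $X$ is an open subset of $\C\times\C^\sharp$ which contains the disc $\Delta=D(a)\times\{0\}$.

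We claim that there is a symplectic embedding
\begin{equation}\label{e:phi}
\phi\colon X_Q\longrightarrow X
\end{equation}
which is the identity near $X_Q\cap\Delta$ and maps no other point to $\Delta$.

For small $t>0$, cutting $tQ$ out of $P$ performs a sequence of blow-ups on $Y$ away from the handle. Call the result $(\tilde Y,\omega_t)$ and fix one such value $t_0$. The new edges give a chain of spheres $S_{\mathrm{in}}$. Together with the sphere $S_0$ over the remainder of the bottom edge, this chain is a second fibre. Put $S=S_{\mathrm{in}}\cup S_0\cup S_{\mathrm{out}}$. Its components meet orthogonally and span $H_2(\tilde Y;\Q)$.

The class $[\omega_t]$ is an affine function of $t$. Let $e_t$ be its affine extension to all $t$. Then
\[
e_t\cdot e_{t'}=2(\area P-tt'\area Q).
\]
By \eqref{e:PQ} there is a rational $t_1>1$ such that $e_{t_1}^2>0$ and $e_{t_1}$ is positive on every component of $S$.

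We check that $e_{t_1}$ is positive on every exceptional class $E$. Choose a tame almost complex structure for which $S$ is holomorphic, and represent $E$ by a stable rational curve. Each component has intersection number $0$ with $F$, because the base is a torus. By positivity of intersections, a component either lies in one of the two fibres in $S$ or is orthogonal to all of their components. In the second case its class is a positive multiple of $F$. In both cases $e_{t_1}$ is positive on it.

Theorem \ref{t:MO} now applies to $\omega_{t_0}$ and $e_{t_1}$. After dividing by $1+\kappa$ we obtain a path of symplectic forms $\omega'_t$ in the classes $e_t$, $t_0\le t\le1$, which starts at $\omega_{t_0}$ and is nondegenerate on $S$. The intersections in $S$ remain positive. By a family of isotopies near the nodes we can keep them orthogonal \cite[Lemma 2.3]{Go}.

The neighbourhood of an orthogonal configuration is determined by the genera, areas and self-intersections of its components. A model for $(\tilde Y,\omega'_t)$ near $S$ is therefore given by $Y$ near $S_{\mathrm{out}}$, and by the toric manifold of the region $([0,a]\times[0,\infty))\setminus tQ$ near $S_{\mathrm{in}}\cup S_0$. The identifications with these models come from Moser's argument, so we can choose them smoothly in $t$, starting with the identity at $t_0$. Use them to delete $S_{\mathrm{in}}$ and $S_{\mathrm{out}}$ and to glue in $X_{tQ}$. This yields a smooth family of open symplectic manifolds $X_t\supset X_{tQ}$ with $X_{t_0}=X$.

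All the $X_t$ contain a copy of one and the same neighbourhood of $\Delta$ and of the end of $X$, and the complement of this neighbourhood is compact. We can thus trivialize the family by diffeomorphisms which are the identity on a smaller neighbourhood. The forms then vary only on a compact subset of $X\setminus\Delta$. This manifold is homotopy equivalent to a twice-punctured torus, so $H^2_c(X\setminus\Delta;\R)=0$. By Moser's theorem there is a symplectomorphism $X_1\to X$ which is the identity near $\Delta$. Its restriction to $X_Q$ is the embedding \eqref{e:phi}.

Finally we transfer $\phi$ to the cones. The coordinates $(\rho,\theta)$ identify $W\setminus W_0$ with $\C\setminus\{0\}$. By Lemma \ref{l:moser} there is an area-preserving identification of $W^+\setminus W_0$ with $\C^\sharp\setminus\{0\}$ which agrees with this one near $W_0$, and under which the function $\rho^+$ of $W^+$ equals $y$ wherever $\rho^+\ge\eps$. The bundle $\xi$ is trivial over both complements. Away from the fibres over $W_0$ we use $\phi$, and near those fibres we use the identity. Since $P\subset\{x+y/u<1\}$, this defines an embedding into $Z_{W^+}(u;1)$ of the subset $\{x/c+c\rho/u<1-\delta\}$ of $Z_W(u/c;c)$.

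Both Lagrangians lie over $W_0$, so this is an embedding of pairs. The Liouville flow of $W$ pushes its domain into an arbitrarily small neighbourhood of the fibres over $W_0$, where the map is the identity. Hence it is exact. As $\delta$ was arbitrary, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bound on the capacities is necessary by Theorem \ref{t:upper}. For the sufficiency in \eqref{i:one}, apply Lemma \ref{l:nef} with $N=k+2\lceil l/2\rceil$ and then Proposition \ref{p:kahler}. If $l$ is odd, discard one absolute ball.

For the remaining parts we rescale so that $w=1$. Assume that $g>0$, which forces $n\ge2$. Lemmas \ref{l:few} and \ref{l:nondiv} provide a curve section $C$ such that $C\setminus L$ is connected and the number $b$ of ovals satisfies
\begin{equation}\label{e:b}
1\le b\le1+\frac d2\Bigl(1+\sqrt{1+(m+2)s}\Bigr).
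\end{equation}
By Proposition \ref{p:cone} the cone $Z_W(d;1,\dots,1)$ embeds in $(M,L)$. By Lemma \ref{l:cut} it is packed by $d$ balls of capacity $1$ of any prescribed types. This proves \eqref{i:two}.

Now assume \eqref{e:cond}. Then $s>3$, so $g>0$, and \eqref{i:two} gives $p_{k,l}=(k+l)/d$ for $k+l\le d$. Let $N=k+l\ge d$ and put $c=(d/N)^{1/n}\le1$. We have $g=1+d(s-2)/2$ by \eqref{e:s}, so \eqref{e:cond} and \eqref{e:b} imply $g-b\ge n-1$. Consequently there are marked surfaces $W^0=W$, $W^1,\dots,W^{n-1}$ such that $W^j$ is diffeomorphic to $(W^{j+1})^+$. Put
\[
Z_j=Z_{W^j}\bigl(d/c^j;\,\underbrace{c,\dots,c}_{j},\underbrace{1,\dots,1}_{n-1-j}\bigr).
\]
Apply Proposition \ref{p:handle} with $u=d/c^j$, append the other $n-2$ axes by Lemma \ref{l:cones}\eqref{i:susp}, and then use Lemma \ref{l:cones}\eqref{i:top}. This gives $Z_{j+1}\emb Z_j$, and hence $Z_{n-1}\emb M$.

Since $d/c^{n-1}=Nc$, Lemma \ref{l:cut} shows that $k$ relative and $l$ absolute balls of capacity $c$ pack $Z_{n-1}$, and therefore $(M,L)$. As $Nc^n=d=\int_M\omega^n$, we conclude that $p_{k,l}=1$. This proves \eqref{i:three}.
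\end{proof}

\section{Applications}\label{s:appl}

\subsection*{Grassmannians}

Let $L$ be the Grassmannian of $p$-planes in $\R^{p+q}$, where $p$, $q\ge2$. Here $n=pq$, $m=1$ and $c_1(M)=(p+q)H$, so that $s=(p-1)(q-1)$. The degree of the Pl\"ucker embedding is
\[
d=(pq)!\prod_{i=0}^{p-1}\frac{i!}{(q+i)!}.
\]
We have $g>0$ unless $p=q=2$. If $s\ge9$, then $s-3-\sqrt{1+3s}\ge6-\sqrt{28}>2/3$ and $d\ge3n$, so \eqref{e:cond} holds.

\begin{theorem}
If $(p,q)\ne(2,2)$, then $p_{k,l}=(k+l)/d$ for $k+l\le d$. If $(p-1)(q-1)\ge9$, then moreover $p_{k,l}=1$ for all $k+l\ge d$. \qed
\end{theorem}

For example, the Grassmannian of planes in $\C^5$ is filled by five equal balls, of which any number may be required to be relative.

\subsection*{Full flags}

Suppose that $A=T$ and that $\lambda$ is the sum of the fundamental weights. For the special unitary group, $L$ is the manifold of complete real flags. Then $m=1$, $d=n!$ and $c_1(M)=2H$, so $s=n-1$. Part \eqref{i:two} of the main theorem applies for $n\ge3$. For $n\ge10$ part \eqref{i:three} gives
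\[
p_{k,l}=\min\bigl(1,(k+l)/n!\bigr)
\]
for all $k$ and $l$. This includes the complete flags in every real vector space of dimension at least five.

\subsection*{Quadrics}

Let $M$ be a complex quadric with $w=1$, and let $L$ be its real Lagrangian sphere. Biran and Cornea \cite[Corollary 6.9.2]{BC1} showed that a relative ball of capacity $a$ and an absolute ball of capacity $b$ can pack $(M,L)$ only if $a/2+b\le1$. They asked whether this inequality is sharp. Since $a\le1$ is necessary by Theorem \ref{t:upper}, the following result shows that it is sharp over the whole range.

\begin{theorem}
If $a\le1$ and $a/2+b\le1$, then a relative ball of capacity $a$ and two absolute balls of capacity $b$ pack $(M,L)$.
\end{theorem}

\begin{proof}
Here $d=2$, so $(c,c)\in\ca A_2$ for every $c<1$ by Lemma \ref{l:nef}. Hence $(c,c,\eps)\in\ca A_3$ for small $\eps>0$. By symmetry and convexity, $\ca A_3$ contains
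\[
(1-a)(\eps,c,c)+\frac a2(c,\eps,c)+\frac a2(c,c,\eps).
\]
The last two entries of this vector are equal, and the vector tends to $(a,1-a/2,1-a/2)$ as $c\to1$ and $\eps\to0$. Now apply Proposition \ref{p:kahler}.
\end{proof}

\subsection*{An unsolved problem}

For more than $d$ balls our results require equal capacities and condition \eqref{e:cond}. That condition serves only to supply $n-1$ handles which avoid the real locus, and we do not expect it to be optimal.

\begin{problem}
Suppose that $\lambda/w$ is integral and that $g>0$. Are the volume and the bound $w$ on the capacities the only obstructions to packing $(M,L)$ by relative and absolute balls of arbitrary sizes?
\end{problem}

\appendix

\section{Area forms on surfaces}\label{s:area}

\begin{lemma}\label{l:moser}
Let $\Sigma$ be a compact oriented surface and let $\Gamma$ be a finite union of disjoint circles in its interior. Let $\omega_0$ and $\omega_1$ be two-forms which agree near $\partial\Sigma$ and have the same integral over each component of $\Sigma\setminus\Gamma$. Then $\omega_1-\omega_0=d\gamma$, where $\gamma$ vanishes near $\partial\Sigma$ and restricts to zero on $\Gamma$. If both forms are positive, they are related by an isotopy which preserves $\Gamma$ and is the identity near $\partial\Sigma$.
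\end{lemma}

\begin{proof}
A class in $H^2(\Sigma,\Gamma\cup\partial\Sigma;\R)$ is determined by its integrals over the components of $\Sigma\setminus\Gamma$. This gives $\gamma$. The Moser vector field defined by $\gamma$ and the path $(1-t)\omega_0+t\omega_1$ vanishes near the boundary. It is tangent to $\Gamma$ because $\gamma|_\Gamma=0$.
\end{proof}

In particular, suppose that $\partial\Sigma$ and $\Sigma\setminus\Gamma$ are connected. Near $\partial\Sigma$ choose a primitive of a given area form whose Liouville field points outwards and whose integral over $\partial\Sigma$ is the total area. Extend it to a one-form vanishing on $\Gamma$, and correct the extension by $\gamma$. The result is a Liouville form which vanishes on $\Gamma$. In the same way a Liouville form extends over a twice-holed torus attached to the boundary.

\end{document}
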